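\documentclass{amsart}
\usepackage{amssymb}

\title[Finite multiple zeta values of depth four]
{Finite multiple zeta values of depth four and cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\veck}{{\bf k}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Dk}{\mathcal D_k}
\newcommand{\Pk}{\mathcal P_k}
\newcommand{\za}{\zeta^{\mathfrak a}}
\newcommand{\zA}{\zeta_{\mathcal A}}
\newcommand{\zS}{\zeta_{\mathcal S}}
\newcommand{\zM}{\zeta_{\mathcal M}}
\newcommand{\zF}{\zeta_{\mathcal F}}
\newcommand{\per}{{\rm per}}

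\begin{document}

\begin{abstract}
Kaneko and Zagier conjectured that the number of independent linear relations among the finite multiple zeta values $\zA(2a,1,2b,1)$ of weight $k$ equals the dimension of the space of cusp forms of weight $k$.
We prove the motivic form of this conjecture, and we show unconditionally that these values span all finite multiple zeta values of weight $k$ and depth at most four.
The proof expresses the triple values by divided differences and derivatives of the generating polynomial of double zeta values.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Our starting point is the {\it finite multiple zeta value} (finite MZV for short) of Kaneko and Zagier (\cite{KZ}):
\[
 \zA(k_1,\dots,k_r):=
 \left(\sum_{0<m_1<\cdots<m_r<p}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}\bmod p\right)_{p}
 \in\mathcal A:=\prod_p\mathbb F_p\Big/\bigoplus_p\mathbb F_p,
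\]
where $k_1,\dots,k_r\in\N$ and $p$ runs over the primes.
Its {\it weight} is $k_1+\cdots+k_r$ and its {\it depth} is $r$.
It has a real counterpart $\zS(k_1,\dots,k_r)$, the symmetric MZV, and both are images of a single motivic element $\zM(k_1,\dots,k_r)$ (see \S\ref{subsec:finite}).

Let $k$ be even, and let $S_k$ be the space of cusp forms of weight $k$ for ${\rm SL}_2(\Z)$.
The following is known in weight $k$ and low depth.
\begin{enumerate}
\item[(i)] Period polynomials give $\dim S_k$ independent relations, modulo $\pi^k$, among the double zeta values $\zeta(2a+1,2b+1)$ with $a,b\ge1$ (Gangl, Kaneko and Zagier \cite{GKZ}).
\item[(ii)] Modulo $\zeta(2)$, each double zeta value is an explicit combination of the values $\zS(r,1,s)$ and of products of single zeta values (Kina \cite{Kina}).
\item[(iii)] The space of formal finite MZVs of depth at most four is isomorphic to a quotient of the formal double zeta space (Bachmann and Risan \cite{BR}).
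\end{enumerate}
Kaneko and Zagier found a finite analogue of (i) by numerical experiments. Its first instance is
\begin{equation}\label{eqn:weight12}
 16\zA(2,1,8,1)+9\zA(4,1,6,1)+18\zA(6,1,4,1)-2\zA(8,1,2,1)=0.
\end{equation}

\medskip
\noindent
\textbf{Conjecture} (\cite{KZ}, see also \cite{BR})\textbf{.}
\textit{The space of $\Q$-linear relations among the $k/2-2$ values $\zA(2a,1,2b,1)$ $(a,b\ge1)$ of weight $k$ has dimension $\dim S_k$.}
\medskip

A comparison with double zeta values such as (iii) bounds the span of these values from above, and so it forces relations to exist.
We claim no novelty for this half of the problem.
Our subject is the other half: the family does not degenerate any further.
Equivalently, it fills the whole space of depth at most four.
The main theorems are the following two.

\bigskip
\noindent
\textbf{Theorem \ref{thm:span}.}
\textit{Let $k\ge6$ be even and $\mathcal F\in\{\mathcal M,\mathcal A,\mathcal S\}$.
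Every $\zF(\veck)$ of weight $k$ and depth at most four is a $\Q$-linear combination of the values $\zF(2a,1,2b,1)$ $(a,b\ge1)$ of weight $k$.}

\bigskip
\noindent
\textbf{Theorem \ref{thm:relations}.}
\textit{The space of all $\Q$-linear relations among the values $\zM(2a,1,2b,1)$ of weight $k$ has dimension $\dim S_k$.
It is explicitly isomorphic to the space of restricted even period polynomials, and all these relations hold for $\zA$ and $\zS$.}
\bigskip

Thus the conjecture is true for the motivic values.
We do not prove that no extra relation appears in $\mathcal A$ itself.
By Theorem \ref{thm:relations}, that assertion is equivalent to a special case of the conjectural injectivity of the finite period map (Remark \ref{rem:period}).

Both theorems rest on the following comparison with the family in (i).

\bigskip
\noindent
\textbf{Theorem \ref{thm:matrix}.}
\textit{Modulo products of single zeta values, an explicit invertible matrix takes the values $\zM(2a,1,2b,1)$ with $1\le a<b$ to the motivic double zeta values $\za(2a+1,2b+1)$ with $1\le a<b$.}
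\bigskip

To obtain it, we write the generating polynomial of triple values as a difference of two divided differences (Theorem \ref{thm:triple}).
When the first entry is $1$, one of them turns into a derivative.
This gives a three-term formula for $\zM(2a,1,2b,1)$.
The resulting linear system is triangular, except that the equation for $a=0$ is missing, and we recover that equation from a weighted sum formula (Proposition \ref{prop:sum}).

The paper is arranged as follows.
In \S\ref{sec:review}, we recall motivic and finite MZVs and reduce quadruple values to triple ones.
In \S\ref{sec:triple}, we compute the triple values modulo products.
In \S\ref{sec:linear}, we invert the linear system.
In \S\ref{sec:main}, we prove the main theorems and give examples.
In Appendix \ref{sec:appendix}, we determine the product terms, which makes the relations fully explicit.

\section{Motivic MZVs and finite MZVs}\label{sec:review}
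This section collects the known results which we use.
We treat motivic MZVs in \S\ref{subsec:motivic} and finite MZVs in \S\ref{subsec:finite}.
In \S\ref{subsec:observation}, we split $\zM(2a,1,2b,1)$ into its parts symmetric and antisymmetric in $a$ and $b$.

Throughout the paper, we fix an even weight $k\ge6$ and put
\[
 h:=\frac k2-1,\qquad n:=\left\lfloor\frac{h-1}{2}\right\rfloor,\qquad d:=\left\lfloor\frac h3\right\rfloor.
\]
Whenever $a$ is an integer with $0\le a\le h$, the letter $b$ stands for $h-a$.

\subsection{Motivic MZVs}\label{subsec:motivic}
Let $\mathcal H$ be the graded $\Q$-algebra of motivic MZVs (\cite{Br1}), and put $\Hb:=\mathcal H/\zeta^{\mathfrak m}(2)\mathcal H$.
We use the summation order $0<m_1<\cdots<m_r$.
For any index $\veck$, we write $\za(\veck)\in\Hb$ for the class of the stuffle-regularized motivic MZV, with $\za(1)=0$.
Note that $\za(r)=0$ for even $r$.

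Motivic MZVs satisfy the regularized double shuffle relations of \cite{IKZ} (see \cite{Sou}, \cite{Br2}).
Modulo $\zeta^{\mathfrak m}(2)$, the shuffle and stuffle regularizations agree for every index of depth at most three other than $(1,1,1)$.

\begin{defn}
We define subspaces $\Pk\subset\Dk$ of $\Hb$ by
\[
 \Pk:=\sum_{r+s=k}\Q\,\za(r)\za(s),\qquad \Dk:=\sum_{r+s=k}\Q\,\za(r,s).
\]
\end{defn}

\begin{prop}\label{prop:known}
The following three hold.
\begin{enumerate}
\item {\rm(Euler's formula, a consequence of the double shuffle relations.)} If $r+s$ is odd, then
\[
 \za(r,s)=\frac12\left\{(-1)^s\binom{r+s}{s}-1\right\}\za(r+s).
\]
\item {\rm(\cite{Br1})} The elements $\za(3),\za(5),\za(7),\dots$ are algebraically independent.
\item {\rm(Ihara--Takao \cite{Ih}, Goncharov \cite{Gon}; see \cite{Br2})} We have $\dim_\Q\Dk/\Pk=d$.
\end{enumerate}
\end{prop}

By (1), any product $\za(r)\za(s_1,s_2)$ of weight $k$ belongs to $\Pk$.

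\subsection{Finite and symmetric MZVs}\label{subsec:finite}
We now recall the common motivic lift of $\zA$ and $\zS$. See \cite{Kan} for a survey.

\begin{defn}
For $k_1,\dots,k_r\in\N$, we put
\[
 \zM(k_1,\dots,k_r):=\sum_{i=0}^r(-1)^{k_{i+1}+\cdots+k_r}\za(k_1,\dots,k_i)\za(k_r,\dots,k_{i+1}).
\]
Its image under the period map, in the algebra of real MZVs modulo $\zeta(2)$, is the {\it symmetric MZV} $\zS(k_1,\dots,k_r)$.
\end{defn}

\begin{thm}[Akagi--Hirose--Yasuda, Jarossay \cite{Jar}; see \cite{Ros}]\label{thm:per}
There is a $\Q$-algebra homomorphism $\per_{\mathcal A}:\Hb\to\mathcal A$ with $\per_{\mathcal A}(\zM(\veck))=\zA(\veck)$ for every index $\veck$.
\end{thm}

Hence every linear relation among the $\zM(\veck)$ holds for $\zA$ and $\zS$ as well.

The map $\zM$ is a convolution of two characters of the stuffle Hopf algebra, so it satisfies the stuffle product formula.
The definition and Proposition \ref{prop:known}.(1) give
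\begin{gather}
 \zM(k_r,\dots,k_1)=(-1)^{k_1+\cdots+k_r}\zM(k_1,\dots,k_r),\label{eqn:reversal}\\
 \zM(r)=0,\qquad \zM(r,s)=(-1)^s\binom{r+s}{s}\za(r+s).\label{eqn:depth2}
\end{gather}
In particular, $\zM(r,s)=-\zM(s,r)$, and this value vanishes when $r+s$ is even.

\subsection{Observation on the quadruple values}\label{subsec:observation}
The next lemma is the parity reduction in depth four (cf.\ \cite{BR}).

\begin{lem}\label{lem:parity}
If $k_1+k_2+k_3+k_4=k$, then
\begin{align*}
 2\zM(k_1,k_2,k_3,k_4)&=\zM(k_1,k_2)\zM(k_3,k_4)-\zM(k_1+k_2,k_3,k_4)\\
 &\quad-\zM(k_1,k_2+k_3,k_4)-\zM(k_1,k_2,k_3+k_4).
\end{align*}
\end{lem}
\begin{proof}
Let $\zM^\star(\veck)$ be the sum of $\zM$ over all indices obtained from $\veck$ by replacing any set of commas by plus signs.
The antipode relation of the stuffle algebra (\cite{Hof}) reads
\[
 \sum_{i=0}^4(-1)^i\zM(k_1,\dots,k_i)\zM^\star(k_4,\dots,k_{i+1})=0.
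\]
By \eqref{eqn:depth2}, the terms with $i=1,3$ vanish, and the term with $i=2$ equals $-\zM(k_1,k_2)\zM(k_3,k_4)$.
By \eqref{eqn:reversal}, the term with $i=0$ equals $\zM^\star(k_1,k_2,k_3,k_4)$.
Values of weight $k$ and depth at most two vanish, so the latter is the sum of $\zM(k_1,k_2,k_3,k_4)$ and the three triple values in the statement.
\end{proof}

For $1\le a\le h-1$, we put
\[
 Q_a:=\zM(2a,1,2b,1),\qquad G_a:=\zM(1,2a,2b+1).
\]

\begin{prop}\label{prop:split}
For $1\le a\le h-1$, we have
\begin{align}
 Q_a+Q_b&=(2a+1)(2b+1)\za(2a+1)\za(2b+1),\label{eqn:sym}\\
 Q_a-Q_b&=G_a-G_b.\label{eqn:antisym}
\end{align}
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:parity} to $(2a,1,2b,1)$.
By \eqref{eqn:reversal}, we have $\zM(2a+1,2b,1)=G_b$.
Expanding $\zM(1)\zM(2a,2b+1)=0$, we get
\[
 \zM(2a,2b+1,1)+\zM(2a,1,2b+1)=-G_a.
\]
Together with \eqref{eqn:depth2}, this yields
\[
 2Q_a=(2a+1)(2b+1)\za(2a+1)\za(2b+1)+G_a-G_b,
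\]
and both formulas follow.
\end{proof}

By \eqref{eqn:sym}, the $Q_a$ already generate all elements of $\Pk$.
It remains to study them modulo $\Pk$.

\section{Triple values as divided differences}\label{sec:triple}
In this section and the next, we work in the vector space $\Hb/\Pk$, and $[x]$ denotes the class of $x\in\Hb$.
In \S\ref{subsec:generating}, we solve the double shuffle relations in depth three.
In \S\ref{subsec:three-term}, we deduce a formula for $[Q_a]$.

\subsection{Generating polynomials}\label{subsec:generating}
We consider the following translation invariant polynomials with coefficients in $\Hb/\Pk$:
\begin{align*}
 f(y_0,y_1,y_2)&:=\sum_{k_1+k_2=k}[\za(k_1,k_2)]\prod_{i=1}^2(y_i-y_0)^{k_i-1},\\
 F(y_0,y_1,y_2,y_3)&:=\sum_{k_1+k_2+k_3=k}[\za(k_1,k_2,k_3)]\prod_{i=1}^3(y_i-y_0)^{k_i-1}.
\end{align*}
They are homogeneous of degree $2h$ and $2h-1$, respectively.
We abbreviate $F(y_i,y_j,y_l,y_m)$ to $F(ijlm)$, and we put
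\[
 E(ij|lm):=\frac{f(y_i,y_l,y_m)-f(y_j,y_l,y_m)}{y_i-y_j}.
\]

\begin{lem}\label{lem:dsr}
The polynomial $f$ is alternating in $y_0,y_1,y_2$, and we have
\begin{gather}
 F(0123)+F(3210)=0,\label{eqn:F-reversal}\\
 F(0123)+F(0213)+F(0231)+E(12|30)+E(13|02)=0.\label{eqn:F-stuffle}
\end{gather}
\end{lem}
\begin{proof}
All products $\za(r)\za(s)$ and $\za(r)\za(s_1,s_2)$ of weight $k$ vanish in $\Hb/\Pk$.
Put $u_i:=y_i-y_{i-1}$, and write $f=f^\sharp(u_1,u_2)$ and $F=F^\sharp(u_1,u_2,u_3)$.
The shuffle product formulas say
\begin{gather*}
 f^\sharp(u_1,u_2)+f^\sharp(u_2,u_1)=0,\\
 F^\sharp(u_1,u_2,u_3)+F^\sharp(u_2,u_1,u_3)+F^\sharp(u_2,u_3,u_1)=0.
\end{gather*}
Exchanging $u_1$ and $u_3$ in the second equation, we see that $F^\sharp(u_1,u_2,u_3)=F^\sharp(u_3,u_2,u_1)$.
As $f$ has even degree and $F$ has odd degree, we get $f(y_2,y_1,y_0)=-f(y_0,y_1,y_2)$ and \eqref{eqn:F-reversal}.

The stuffle product formula in depth two gives $f(y_0,y_2,y_1)=-f(y_0,y_1,y_2)$, because $\za(k)=0$.
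Hence $f$ is alternating.
In depth three, it gives
\begin{align*}
 &F(0123)+F(0213)+F(0231)\\
 &\quad+\frac{f(y_0,y_1,y_3)-f(y_0,y_2,y_3)}{y_1-y_2}+\frac{f(y_0,y_2,y_1)-f(y_0,y_2,y_3)}{y_1-y_3}=0,
\end{align*}
which is \eqref{eqn:F-stuffle}.
\end{proof}

It follows that $E(ij|lm)$ is symmetric in $i,j$ and antisymmetric in $l,m$.

\begin{prop}\label{prop:F}
We have
\begin{equation}\label{eqn:F}
 -2F(0123)=E(01|23)+E(12|30)+E(23|01)-E(03|12).
\end{equation}
\end{prop}
\begin{proof}
Denote the right-hand side by $K(0123)$. Permuting the variables, we find $K(3210)=-K(0123)$ and
\begin{align*}
 K(0213)&=E(02|13)+E(12|30)+E(13|02)+E(03|12),\\
 K(0231)&=-E(02|13)-E(23|01)+E(13|02)-E(01|23).
\end{align*}
Thus $K(0123)+K(0213)+K(0231)=2E(12|30)+2E(13|02)$.
By Lemma \ref{lem:dsr}, the polynomial $H:=K+2F$ satisfies $H(0123)=-H(3210)$ and
\begin{equation}\label{eqn:H}
 H(0123)+H(0213)+H(0231)=0.
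\end{equation}
Exchanging $y_1$ and $y_3$ in \eqref{eqn:H}, we get $H(0123)=H(0321)=-H(1230)$.
So $H$ changes sign under a cyclic shift of its arguments, and \eqref{eqn:H} can be rewritten as
\[
 H(2301)-H(2130)-H(2310)=0.
\]
On the other hand, renaming the variables in \eqref{eqn:H} gives
\[
 H(2130)+H(2310)+H(2301)=0.
\]
Adding these two equations, we conclude that $H=0$.
\end{proof}

\subsection{A three-term formula}\label{subsec:three-term}
We now pass from $\za$ to $\zM$.

\begin{thm}\label{thm:triple}
We have
\[
 \sum_{k_1+k_2+k_3=k}[\zM(k_1,k_2,k_3)]\prod_{i=1}^3(y_i-y_0)^{k_i-1}=E(03|12)-E(01|23).
\]
In particular, every $\zM(\veck)$ of weight $k$ and depth at most four belongs to $\Dk$.
\end{thm}
\begin{proof}
By the definition of $\zM$, the left-hand side is $F(0123)+F(0321)$.
Proposition \ref{prop:F} gives
\[
 -2F(0321)=E(01|23)-E(12|30)-E(23|01)-E(03|12),
\]
and we add this to \eqref{eqn:F}.
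The second assertion follows from the first, \eqref{eqn:depth2} and Lemma \ref{lem:parity}.
\end{proof}

\begin{rem}
Proposition \ref{prop:F} is an explicit case of the parity theorem (\cite{IKZ}).
It is the first step of the lifting constructions of \'Ecalle (\cite{Ec}) and Brown (\cite{Br3}).
For the real values $\zS$, a formula of the type of Theorem \ref{thm:triple} is derived in \cite[\S3--\S4]{Kina} by a different method.
\end{rem}

We put $c_j:=[\za(j+1,2h-j+1)]$ for $0\le j\le2h$, and $c_{-1}:=c_{2h+1}:=0$. Then
\[
 f(0,X,Y)=\sum_{j=0}^{2h}c_jX^jY^{2h-j}.
\]
Since $f$ is alternating, we have $c_0=0$ and $c_{2h-j}=-c_j$.

\begin{defn}\label{def:q}
For $0\le a\le h$, we set
\[
 q_a:=(2b+2)c_{2a-1}+2h\,c_{2a}+(2a+2)c_{2a+1}.
\]
\end{defn}

Note that $q_b=-q_a$ and $q_0=2c_1$.

\begin{prop}\label{prop:three-term}
For $1\le a\le h-1$, we have $2[Q_a]=q_a$.
\end{prop}
\begin{proof}
We put $(y_0,y_1,y_2,y_3)=(0,0,X,Y)$ in Theorem \ref{thm:triple}.
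Then $E(03|12)$ becomes $f(0,X,Y)/Y$, and $E(01|23)$ becomes the derivative of $f$ in its first argument.
By translation invariance, we obtain
\[
 \sum_{r+s=k-1}[\zM(1,r,s)]X^{r-1}Y^{s-1}
 =\left(\frac1Y+\frac{\partial}{\partial X}+\frac{\partial}{\partial Y}\right)f(0,X,Y).
\]
That is, $[\zM(1,r,s)]=(s+1)c_{r-1}+rc_r$. Hence
\begin{align*}
 [G_a]&=(2b+2)c_{2a-1}+2a\,c_{2a},\\
 [G_b]&=(2a+2)c_{2b-1}+2b\,c_{2b}=-(2a+2)c_{2a+1}-2b\,c_{2a}.
\end{align*}
By Proposition \ref{prop:split}, we have $2[Q_a]=[G_a]-[G_b]=q_a$.
\end{proof}

\section{Linear combinations of double zeta values}\label{sec:linear}
The aim of this section is to recover the $c_j$ from the $[Q_a]$.
In \S\ref{subsec:triangular}, we recover them from $q_0,q_1,q_2,\dots$.
The element $q_0$ is not covered by Proposition \ref{prop:three-term}, and we deal with it in \S\ref{subsec:sum}.

\subsection{Two triangular systems}\label{subsec:triangular}
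Let $B_m$ be the $m$-th Bernoulli number.
The following formula is of the kind which links the two parities of double zeta values in \cite{GKZ}.

\begin{lem}\label{lem:tanh}
For $1\le a\le h$, we have
\begin{equation}\label{eqn:tanh}
 c_{2a}=-\sum_{i=1}^{a}\frac{(4^i-1)B_{2i}}{i}\binom{2b+2i-1}{2i-1}c_{2a-2i+1}.
\end{equation}
\end{lem}
\begin{proof}
Put $\psi(u):=f(0,1,u)=\sum_jc_ju^{2h-j}$, and let $\psi_+$ and $\psi_-$ be its even and odd parts.
The polynomial $f$ is unchanged when every $y_i$ is replaced by $1-y_i$.
Therefore $\psi(1+u)=f(1,0,-u)=-\psi(-u)$.
With $D:=d/du$, this means $e^D(\psi_++\psi_-)=\psi_--\psi_+$. Thus
\[
 \psi_+=-\tanh(D/2)\,\psi_-=-\sum_{i\ge1}\frac{(4^i-1)B_{2i}}{i}\cdot\frac{D^{2i-1}}{(2i-1)!}\,\psi_-.
\]
The coefficient of $u^{2b}$ gives \eqref{eqn:tanh}.
\end{proof}

The coefficient of $c_{2a-1}$ in \eqref{eqn:tanh} is $-(2b+1)/2\ne0$.
So each $c_j$ with $j$ odd is a combination of those with $j$ even.
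Using $c_0=0$ and $c_{2b}=-c_{2a}$, we get
\begin{equation}\label{eqn:even-span}
 \Dk/\Pk=\Q c_2+\Q c_4+\cdots+\Q c_{2n}.
\end{equation}

\begin{defn}\label{def:L}
Let $L_1$ be the $n\times n$ coefficient matrix of \eqref{eqn:tanh} for $1\le a\le n$.
Let $L_2$ be the $n\times n$ matrix obtained by substituting \eqref{eqn:tanh} and $c_0=0$ into Definition \ref{def:q} for $0\le a\le n-1$. Thus
\begin{align*}
 {}^t(c_2,c_4,\dots,c_{2n})&=L_1\,{}^t(c_1,c_3,\dots,c_{2n-1}),\\
 {}^t(q_0,q_1,\dots,q_{n-1})&=L_2\,{}^t(c_1,c_3,\dots,c_{2n-1}).
\end{align*}
\end{defn}

Both matrices are lower triangular, and their diagonal entries are $-(2b+1)/2$ and $2a+2$, respectively. Hence they are invertible.

\subsection{A weighted sum formula}\label{subsec:sum}
The next proposition supplies the missing element $q_0$.

\begin{prop}\label{prop:sum}
We have
\[
 \sum_{a=1}^{n}(h-2a)\,q_a=-\frac{3h}{2}\,q_0.
\]
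\end{prop}
\begin{proof}
We evaluate $\Sigma:=\sum_{a=0}^h(h-2a)q_a$ in two ways.
First we insert Definition \ref{def:q}.
For even $j$, the coefficient of $c_j$ is $2h(h-j)$.
For odd $j$ with $0<j<2h$, it is
\[
 (h-j-1)(2h-j+1)+(h-j+1)(j+1)=2h(h-j)
\]
as well.
Put $\phi(x):=f(0,x,1)=\sum_jc_jx^j$.
We have $\phi(1-x)=f(1,x,0)=-\phi(x)$, so $\phi(1)=0$ and $\phi'(1)=\phi'(0)=c_1$.
Therefore
\[
 \Sigma=2h\{h\phi(1)-\phi'(1)\}=-2h\,c_1=-h\,q_0.
\]
On the other hand, $q_b=-q_a$ gives $\Sigma=2h\,q_0+2\sum_{a=1}^n(h-2a)q_a$.
A comparison of the two expressions completes the proof.
\end{proof}

Let $N$ be the matrix of the linear map
\[
 (x_1,\dots,x_n)\longmapsto\Bigl(-\frac{2}{3h}\sum_{a=1}^n(h-2a)x_a,\ x_1,\dots,x_{n-1}\Bigr).
\]
It is invertible because $h-2n\ne0$.
We put
\[
 R_k:=2L_1L_2^{-1}N\in{\rm GL}_n(\Q).
\]
For $k=6$, we have $n=0$, and all these matrices are empty.

\begin{thm}\label{thm:matrix}
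We have
\[
 {}^t(c_2,c_4,\dots,c_{2n})=R_k\,{}^t([Q_1],[Q_2],\dots,[Q_n]).
\]
\end{thm}
\begin{proof}
By Propositions \ref{prop:three-term} and \ref{prop:sum}, the matrix $2N$ sends ${}^t([Q_1],\dots,[Q_n])$ to ${}^t(q_0,\dots,q_{n-1})$.
By Definition \ref{def:L}, the matrix $L_1L_2^{-1}$ sends this vector to ${}^t(c_2,\dots,c_{2n})$.
\end{proof}

\section{Main results}\label{sec:main}
We prove the spanning theorem in \S\ref{subsec:span}.
In \S\ref{subsec:relations}, we determine all relations, and we close with the first two examples.

\subsection{The space of depth at most four}\label{subsec:span}

\begin{thm}\label{thm:span}
The elements $Q_1,\dots,Q_{h-1}$ span $\Dk$.
Consequently, for $\mathcal F\in\{\mathcal M,\mathcal A,\mathcal S\}$, every $\zF(\veck)$ of weight $k$ and depth at most four is a $\Q$-linear combination of the values $\zF(2a,1,2b,1)$ $(1\le a\le h-1)$.
\end{thm}
\begin{proof}
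The span of the $Q_a$ lies in $\Dk$ by Theorem \ref{thm:triple}, and it contains $\Pk$ by \eqref{eqn:sym}.
It maps onto $\Dk/\Pk$ by Theorem \ref{thm:matrix} and \eqref{eqn:even-span}.
This proves the first assertion.
The second follows from Theorem \ref{thm:triple} for $\mathcal F=\mathcal M$.
Applying $\per_{\mathcal A}$ and the real period map, we obtain the other two cases.
\end{proof}

Let $V$ be the space of translation invariant homogeneous polynomials of degree $2h$ in $\Q[y_0,y_1,y_2]$.
We regard its elements as polynomials in $X=y_1-y_0$ and $Y=y_2-y_0$.
Let $V^-\subset V$ be the subspace of alternating polynomials.
An alternating polynomial is the product of $\Delta:=XY(Y-X)$ and a symmetric one.
The symmetric translation invariant polynomials are generated by $s_2:=X^2-XY+Y^2$ and $s_3:=(X+Y)(2X-Y)(X-2Y)$.
So $V^-$ has the basis
\begin{equation}\label{eqn:basis}
 s_3\,\Delta^{2l+1}s_2^{\,h-3-3l}\qquad(0\le l\le d-1).
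\end{equation}
Applying a linear form to the coefficients of $f$ defines an injection from the dual space of $\Dk/\Pk$ to $V^-$.
By Proposition \ref{prop:known}.(3), it is an isomorphism:
\begin{equation}\label{eqn:dual}
 (\Dk/\Pk)^*\simeq V^-.
\end{equation}

\begin{cor}
For $k\ge8$, the following elements form a basis of $\Dk$:
\[
 Q_a+Q_b\quad(1\le a\le h/2),\qquad Q_a\quad(1\le a\le d-1),\qquad \sum_{a=1}^{n}(h-2a)Q_a.
\]
\end{cor}
\begin{proof}
The first group is a basis of $\Pk$ by \eqref{eqn:sym} and Proposition \ref{prop:known}.(2).
The polynomial \eqref{eqn:basis} vanishes to order exactly $2l+1$ along $X=0$.
By \eqref{eqn:dual}, the elements $c_1,c_3,\dots,c_{2d-1}$ therefore form a basis of $\Dk/\Pk$.
By the triangularity of $L_2$, so do $q_0,\dots,q_{d-1}$.
Now we apply Propositions \ref{prop:three-term} and \ref{prop:sum}.
\end{proof}

\subsection{Relations and period polynomials}\label{subsec:relations}

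\begin{defn}
Let $W_k$ be the space of polynomials $P=\sum_{a=1}^{h-1}p_aX^{2a}Y^{2b}$ with $p_a\in\Q$ such that
\[
 P(X,Y)+P(Y,X)=0,\qquad P(X,Y)+P(Y-X,X)+P(Y,Y-X)=0.
\]
Its elements are called {\it restricted even period polynomials}.
\end{defn}

By the Eichler--Shimura--Manin theorem, we have $\dim_\Q W_k=\dim S_k$ (see \cite{GKZ}).
The next lemma is a form of the theorem of \cite{GKZ}. We include a proof for the normalization which we need.

\begin{lem}\label{lem:GKZ}
Let $P=\sum_{a=1}^{h-1}p_aX^{2a}Y^{2b}$ with $p_b=-p_a\in\Q$. Then
\[
 \sum_{a=1}^n\binom{2h}{2a}^{-1}p_a\,c_{2a}=0\quad\Longleftrightarrow\quad P\in W_k.
\]
\end{lem}
\begin{proof}
The pairing
\[
 \Bigl\langle\sum_ju_jX^jY^{2h-j},\sum_jv_jX^jY^{2h-j}\Bigr\rangle:=\sum_j(-1)^j\binom{2h}{j}^{-1}u_jv_{2h-j}
\]
on $V$ is nondegenerate and ${\rm GL}_2(\Z)$-invariant.
In particular, it is invariant under permutations of $y_0,y_1,y_2$.
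The sum in the statement equals $-\frac12\langle P,f\rangle$.
By \eqref{eqn:dual}, it vanishes if and only if $P$ is orthogonal to $V^-$, that is, if and only if the antisymmetrization of $P$ is zero.
As $P$ is antisymmetric in $y_1,y_2$, this amounts to the vanishing of its cyclic sum, which is $P(X,Y)+P(Y-X,X)+P(Y,Y-X)$.
\end{proof}

For $P\in W_k$, we define rational numbers $r_a=r_a(P)$ $(1\le a\le h-1)$ by
\begin{equation}\label{eqn:r}
 (r_1,\dots,r_n):=\left(\binom{2h}{2}^{-1}p_1,\dots,\binom{2h}{2n}^{-1}p_n\right)R_k,\qquad r_b=-r_a.
\end{equation}
We can now prove the motivic form of the conjecture.

\begin{thm}\label{thm:relations}
For each $P\in W_k$, there is a unique $\lambda(P)=(\lambda_a)\in\Q^{h-1}$ such that $\lambda_a-\lambda_b=2r_a(P)$ for all $a$ and
\begin{equation}\label{eqn:relation}
 \sum_{a=1}^{h-1}\lambda_a\,\zM(2a,1,2b,1)=0.
\end{equation}
The map $P\mapsto\lambda(P)$ is an isomorphism from $W_k$ onto the space of all solutions of \eqref{eqn:relation}.
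In particular, this space has dimension $\dim S_k$.
All these relations hold for $\zA$ and $\zS$.
\end{thm}
\begin{proof}
We decompose $\lambda\in\Q^{h-1}$ as $\lambda_a=r_a+\mu_a$ with $r_b=-r_a$ and $\mu_b=\mu_a$.
By \eqref{eqn:sym} and Proposition \ref{prop:known}.(2), the map $\mu\mapsto\sum_a\mu_aQ_a$ is an isomorphism from the space of symmetric vectors onto $\Pk$.
Therefore, an antisymmetric vector $r$ is the antisymmetric part of a solution of \eqref{eqn:relation} if and only if $\sum_ar_aQ_a\in\Pk$, and then the solution is unique.
Since $[Q_b]=-[Q_a]$, this condition is
\[
 \sum_{a=1}^nr_a[Q_a]=0.
\]
The matrix $R_k$ is invertible, so $r$ has the form \eqref{eqn:r} for a unique antisymmetric polynomial $P=\sum_{a=1}^{h-1}p_aX^{2a}Y^{2b}$.
By Theorem \ref{thm:matrix}, the last sum equals $\sum_{a=1}^n\binom{2h}{2a}^{-1}p_ac_{2a}$.
By Lemma \ref{lem:GKZ}, it vanishes exactly when $P\in W_k$.
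The final assertion follows by applying the period maps.
\end{proof}

A closed formula for $\lambda(P)$ in terms of $r(P)$ is given in Proposition \ref{prop:explicit}.

\begin{rem}\label{rem:period}
By Theorems \ref{thm:span} and \ref{thm:relations}, the space of relations among the values $\zA(2a,1,2b,1)$ of weight $k$ has dimension
\[
 \dim S_k+\dim_\Q(\Dk\cap\ker\per_{\mathcal A}).
\]
So the conjecture in $\mathcal A$ holds in weight $k$ if and only if $\per_{\mathcal A}$ is injective on $\Dk$.
The map $\per_{\mathcal A}$ is expected to be injective on the whole of $\Hb$ (cf.\ \cite{KZ}, \cite{Ros}).
\end{rem}

\begin{exa}
Let $k=12$.
The space $W_{12}$ is spanned by $X^2Y^2(Y^2-X^2)^3$, and Lemma \ref{lem:GKZ} gives $14c_2-9c_4=0$.
The formulas of \S\ref{sec:linear} read
\[
 c_2=-\tfrac92c_1,\qquad c_4=21c_1-\tfrac72c_3,\qquad q_1=-35c_1+4c_3,\qquad 3q_1+q_2=-15c_1.
\]
They turn this relation into $2q_1-q_2=0$, so $r=(2,-1,1,-2)$ up to a scalar.
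In Proposition \ref{prop:explicit}, we find $(t_1,t_2)=(-42,-105)$ and $\lambda=\frac29(16,9,18,-2)$.
This is \eqref{eqn:weight12}.
\end{exa}

\begin{exa}
Let $k=16$.
On the two polynomials \eqref{eqn:basis}, the vector $(q_1,q_2,q_3)$ takes the values $(6,-22,-6)$ and $(8,8,-64)$.
Hence $r=(13,3,2,-2,-3,-13)$ up to a scalar, and $(t_1,t_2,t_3)=(-9009,-4235,-2352)$.
We obtain
\begin{align*}
 &366\zA(2,1,12,1)+120\zA(4,1,10,1)+59\zA(6,1,8,1)\\
 &\qquad+53\zA(8,1,6,1)+111\zA(10,1,4,1)+327\zA(12,1,2,1)=0.
\end{align*}
\end{exa}

\appendix
\section{Explicit formula for the relations}\label{sec:appendix}
This appendix computes the symmetric part of $\lambda(P)$.
The proofs of the main theorems do not depend on it.

For $1\le i,a\le h-1$, we put $j:=h-i$ and
\[
 M_{i,a}:=(2j+1)\left\{\binom{2i}{2a-1}+\binom{2i}{2b}-\delta_{i,b}\right\}+\binom{2j+1}{2b+1}-\delta_{j,b},
\]
where $\binom{m}{l}=0$ for $l>m$, and $\delta$ is Kronecker's delta.

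\begin{prop}\label{prop:explicit}
For $P\in W_k$, put $t_i:=\sum_{a=1}^{h-1}M_{i,a}\,r_a(P)$. Then
\[
 \lambda_a(P)=r_a(P)-\frac{t_a}{(2a+1)(2b+1)}\qquad(1\le a\le h-1).
\]
\end{prop}
\begin{proof}
Write $\lambda_a=r_a+\mu_a$ with $\mu_b=\mu_a$.
By Proposition \ref{prop:split}, the relation \eqref{eqn:relation} is
\[
 \sum_{a=1}^{h-1}r_aG_a+\frac12\sum_{a=1}^{h-1}\mu_a(2a+1)(2b+1)\za(2a+1)\za(2b+1)=0.
\]
We apply the linear form $\varphi_i$ of Lemma \ref{lem:functional} below, and get $t_i+(2i+1)(2j+1)\mu_i=0$.
\end{proof}

It remains to construct $\varphi_i$.

\begin{lem}\label{lem:functional}
For $1\le i\le h-1$, there is a linear form $\varphi_i$ on $\Hb$ such that
\[
 \varphi_i\bigl(\za(2a+1)\za(2b+1)\bigr)=\delta_{a,i}+\delta_{a,j},\qquad\varphi_i(G_a)=M_{i,a}\qquad(1\le a\le h-1).
\]
\end{lem}
\begin{proof}
We use the following facts from \cite{DG} and \cite{Br1}.
Elements of $\Hb$ are functions on the unipotent part $U$ of the motivic Galois group of mixed Tate motives over $\Z$.
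A point $g$ of $U$ defines a group-like series $\Phi_g$ in two letters $e_0,e_1$, in which the coefficient of $e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}$ is the value at $g$ of the shuffle-regularized motivic MZV.
With a suitable convention for the product of $U$, the automorphisms
\[
 \alpha_g:\ e_0\mapsto e_0,\quad e_1\mapsto\Phi_g\,e_1\,\Phi_g^{-1}
\]
satisfy $\alpha_{gg'}=\alpha_g\alpha_{g'}$.
For each $m\ge1$, the Lie algebra of $U$ has an element $\sigma_m$ of weight $2m+1$ which takes the value $1$ on $\za(2m+1)$.
It acts by a derivation $D_m$ with $D_me_0=0$ and $D_me_1=[\psi_m,e_1]$.
Here $\psi_m$ is ${\rm ad}(e_0)^{2m}e_1$ plus terms containing $e_1$ at least twice.

We take $g:=(1+\varepsilon\sigma_i)(1+\varepsilon'\sigma_j)$ with $\varepsilon^2=\varepsilon'^2=0$, and we let $\varphi_i(x)$ be the coefficient of $\varepsilon\varepsilon'$ in $x(g)$.
Since $\za(2a+1)(g)=\varepsilon\delta_{a,i}+\varepsilon'\delta_{a,j}$, the first formula holds.

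The inverse of a group-like series is obtained by reversing each word and multiplying it by $(-1)^{\text{length}}$.
Hence, for any point $g'$ and any index $\veck\neq(1,1,1)$ of depth $r\le3$, the coefficient of $e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}e_1$ in $\alpha_{g'}(e_1)$ is $\zM(\veck)(g')$.
We represent a word $e_0^{m_0}e_1e_0^{m_1}\cdots e_1e_0^{m_l}$ by the monomial $y_0^{m_0}\cdots y_l^{m_l}$.
The part of $D_me_1$ with two letters $e_1$ is then
\[
 A_m(y_0,y_1,y_2)=(y_1-y_0)^{2m}-(y_2-y_1)^{2m}.
\]
By \eqref{eqn:depth2}, the part with three letters $e_1$ takes at $(0,X,Y,0)$ the value
\[
 C_m(X,Y)=\sum_{\substack{r+s=2m+1\\ r,s\ge1}}(-1)^s\binom{2m+1}{s}X^{r-1}Y^{s-1}.
\]
We evaluate the part of $D_iD_je_1$ with four letters $e_1$ at $(0,0,X,Y,0)$.
The terms coming from $A_j$ vanish, because $A_j(0,y,0)=0$.
In the other terms, $D_i$ acts on one of three letters $e_1$. Therefore
\begin{align*}
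 &\sum_{r+s=k-1}\varphi_i\bigl(\zM(1,r,s)\bigr)X^{r-1}Y^{s-1}\\
 &\quad=A_i(0,0,X)C_j(X,Y)+A_i(0,X,Y)C_j(0,Y)+A_i(X,Y,0)C_j(0,X).
\end{align*}
We have $C_j(0,Y)=(2j+1)Y^{2j-1}$.
So the coefficients of $X^{2a-1}Y^{2b}$ in these three terms are
\[
 \binom{2j+1}{2b+1}-\delta_{j,b},\qquad(2j+1)\binom{2i}{2a-1},\qquad(2j+1)\left\{\binom{2i}{2b}-\delta_{i,b}\right\}.
\]
Their sum is $M_{i,a}$, as required.
\end{proof}

\end{document}
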